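\documentclass[aps,onecolumn,prl,amsmath,amssymb,10pt]{revtex4-1}
\usepackage{hyperref}
\begin{document}

\title{One-Loop Double Copy Relation for AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We extend the AdS$_5$ double copy to one loop, for four-point amplitudes of arbitrary Kaluza-Klein modes. The super gluon box numerator is a Casimir operator, which we prove obeys color-kinematic duality. Replacing color by a second such operator gives the AdS$_5\times$S$^5$ supergravity amplitudes in closed form, up to rational terms.
\end{abstract}

\maketitle

\section{Introduction}
Much of the power of the flat-space double copy \cite{BCJ} lies in its validity at loop level. The simplest example is the one-loop four-point amplitude of maximal SYM \cite{GSB}. It is a sum of three boxes with a common kinematic numerator, and replacing color by a second numerator gives supergravity. In AdS$_5$, Zhou found a double copy relating the tree-level four-point amplitudes of super gluons, super gravitons and bi-adjoint scalars \cite{Zhou}. Tree-level BCJ relations have since been developed further \cite{DGS,alln} (see \cite{review} for a review), but to our knowledge no loop-level double copy is known for these theories. One obstacle is the lack of general amplitudes. They were first computed for the lowest modes \cite{lowest,Alday,ABZ}, and then for special families or weight by weight \cite{AZ,ADHP,HWYZ}. The largest class of graviton amplitudes known in closed form is the next-to-next-to-extremal one, obtained by Huang, Wang and Yuan \cite{HWY}. In this paper we establish a one-loop double copy for {\it all} weights, and obtain from it a closed formula for the super graviton amplitudes.

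Schematically, the reduced Mellin amplitudes are
\begin{equation}
\nonumber \widetilde{\mathcal M}^{\mathcal N=2}\sim\sum_{\rm boxes}\mathtt d\,\mathtt n\circ{\rm Box}_8\;,\qquad
\widetilde{\mathcal M}^{\mathcal N=4}\sim\sum_{\rm boxes}\bar{\mathtt n}\,\mathtt n\circ{\rm Box}_{10}\;.
\end{equation}
Here $\mathtt d$ is a color factor and ${\rm Box}_D$ is a Mellin version of the $D$-dimensional box integral. The numerators $\mathtt n$ and $\bar{\mathtt n}$ are built from fourth-order Casimir operators. Their product is the eighth-order operator of Caron-Huot and Trinh \cite{CHT}, a doubling already noticed in the tree-level anomalous dimensions \cite{DGS}. These operators single out a channel, whereas color-kinematic duality requires a numerator which does not. Our main technical result is that the dependence on the channel drops out exactly. As a consequence, one expression has the correct cuts in all three channels.

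The physical inputs are the leading logarithm formula of \cite{CHT,ABZ,HWYZ} and the standard analytic properties of Mellin amplitudes, both stated below. The result fixes every pole at or above the external two-particle thresholds. It leaves a rational function of the Mellin variables, which we do not determine.

\section{Four-point correlators}
\noindent{\bf Mellin amplitudes.} The three theories live on AdS$_5\times$S$^{2r+1}$, with
\begin{equation}
r=\tfrac{\mathcal N}{2}=0,1,2\;,\qquad D=2r+6\;,\qquad \nu=r+2\;.
\end{equation}
The reduced correlator $H$ of four operators $\mathcal O_{k_i}$ has conformal weights $k_i+r$, and degree $k_i-2$ in the null $SO(2r+2)$ vectors $t_i$. Its Mellin amplitude \cite{Mellin} is defined by
\begin{equation}
H=\int[dsdt]\,\widetilde{\mathcal M}\prod_{i<j}\Gamma(\gamma_{ij})(x_{ij}^2)^{-\gamma_{ij}}\;.
\end{equation}
Here $2\gamma_{ij}=k_i+k_j-s$ for $ij=12,34$, and similarly with $t$ for $14,23$ and $\tilde u$ for $13,24$, where $s+t+\tilde u=\sum k_i-2r$. We call $s=\max\{k_1+k_2,k_3+k_4\}$ the s-channel {\it threshold}, and likewise in the other channels.

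Following \cite{AV}, we lift a function $M(a,b,c)$ with $a+b+c=\nu$ to arbitrary weights by
\begin{equation}\label{lift}
[M]=\sum_{n_{ij}}\prod_{i<j}\frac{t_{ij}^{n_{ij}}}{n_{ij}!}\;M(\gamma_{12}-n_{12},\gamma_{14}-n_{14},\gamma_{13}-n_{13})\;,
\end{equation}
where $t_{ij}=t_i\cdot t_j$ and the integers $n_{ij}\geq0$ obey $\sum_jn_{ij}=k_i-2$. The corresponding correlators are the Taylor coefficients in $t_{ij}$ of
\begin{equation}\label{gen}
\int \frac{da\,db}{(2\pi i)^2}\,\Gamma(a)^2\Gamma(b)^2\Gamma(c)^2A^{-a}B^{-b}C^{-c}M\;.
\end{equation}
In this formula $A=X_{12}X_{34}$, $B=X_{14}X_{23}$, $C=X_{13}X_{24}$, and $X_{ij}=x_{ij}^2-t_{ij}$ is a squared distance in $D$ dimensions. We use the rescaled operators of \cite{Zhou}, namely $\mathcal O_k/\sqrt k$ for gravitons and $\sqrt{k-1}\,\mathcal O_k$ for scalars, and drop overall constants independent of the $k_i$. The tree amplitudes \cite{RZ,ABFZ,Zhou} are then lifts of
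\begin{equation}\label{trees}
\frac1{b-1}\;,\qquad\frac1{(a-1)(b-1)}\;,\qquad\frac1{(a-1)(b-1)(c-1)}
\end{equation}
for t-channel scalar exchange, color-ordered gluons and gravitons.

\vspace{0.2cm}
\noindent{\bf Casimir operators.} Consider an s-channel block of $H$ with dimension $E$, spin $l$ and $SO(2r+2)$ highest weight $(J_1,J_2)$. Set
\begin{equation}
h=\tfrac{E-l-3}2\;,\quad\bar h=\tfrac{E+l-1}2\;,\quad j=\tfrac{J_1+J_2-1}2+r\;,\quad\bar j=\tfrac{J_1-J_2+1}2\;,
\end{equation}
and define operators by their eigenvalues
\begin{equation}
{\rm N}_s=(h^2-j^2)(\bar h^2-j^2)\;,\qquad \bar{\rm N}_s=(h^2-\bar j^2)(\bar h^2-\bar j^2)\;.
\end{equation}
For gluons, $j-\frac12$ and $\bar j-\frac12$ are the $SU(2)_R$ and $SU(2)_L$ spins. We write
\begin{equation}
\Delta_s=1\;,\quad{\rm N}_s\;,\quad\bar{\rm N}_s{\rm N}_s\qquad\text{for}\quad r=0,1,2\;.
\end{equation}
This is a Casimir of order $4r$ of $\mathfrak h=\mathfrak{so}(4,2)\oplus\mathfrak{so}(2r+2)$ acting on the pair $12$. The operators $\Delta_t$ and $\Delta_u$ act on $23$ and $13$.

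For explicit calculations, let $\alpha=\frac{k_2-k_1}2$, $\beta=\frac{k_3-k_4}2$ and write
\begin{equation}
\nonumber H=\Big(\frac{t_{12}}{x_{12}^2}\Big)^{\frac{k_1+k_2}2}\Big(\frac{t_{34}}{x_{34}^2}\Big)^{\frac{k_3+k_4}2}\Big(\frac{x_{14}^2t_{24}}{x_{24}^2t_{14}}\Big)^{\alpha}\Big(\frac{x_{14}^2t_{13}}{x_{13}^2t_{14}}\Big)^{\beta}\frac{\mathcal H(z,\bar z,y,\bar y)}{(t_{12}t_{34})^2(x_{12}^2x_{34}^2)^r}\;.
\end{equation}
As usual $z\bar z=U=\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2}$ and $(1-z)(1-\bar z)=V=\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}$. The variables $y,\bar y$ are defined in the same way from $t_{ij}$, with $y$ the $SU(2)_R$ cross ratio for gluons. Acting on $\frac{z-\bar z}{z\bar z}\big(\frac{y-\bar y}{y\bar y}\big)^{r-1}\mathcal H$, we have \cite{CHT,DGS}
\begin{equation}
{\rm N}_s=(D^+_z-D^-_y)(D^+_{\bar z}-D^-_y)\;,\qquad D_z^\pm=z^2\partial_z(1-z)\partial_z\mp(\alpha+\beta)z^2\partial_z-\alpha\beta z\;,
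\end{equation}
and $\bar{\rm N}_s$ follows from $y\to\bar y$. On the Mellin integrand, $\Delta_s$ acts by finitely many shifts with polynomial coefficients. We denote the induced action on amplitudes by $\circ$.

\vspace{0.2cm}
\noindent{\bf The box function.} With $(a)_p=\Gamma(a+p)/\Gamma(a)$ and $\psi=\Gamma'/\Gamma$, define
\begin{equation}\label{I}
\begin{split}
\mathcal I_r&=(a)_{-r}(b)_r(c)_{-r-1}\Phi_r-\sum_{i=1}^r\frac{(-1)^i}i(c)_{i-r-1}\Big[(a)_{-r}(b)_{r-i}\psi(a)+(a)_{-r-i}(b)_r\psi(b)\Big]\;,\\
\Phi_r&=\psi'(b)-\tfrac12\Big[\big(\psi(a-r)-\psi(b+r)\big)^2-\psi'(a-r)+\psi'(b+r)\Big]\;.
\end{split}
\end{equation}
Up to shifts and rational terms, $\Phi_r$ is the seed function of \cite{AV,HWY}. At large $(a,b,c)\propto(\mathsf s,\mathsf t,\mathsf u)$, $\mathcal I_r$ becomes the logarithmic part of the flat $D$-dimensional massless box divided by $\mathsf s^{2r}$. We use $\mathsf s,\mathsf t,\mathsf u$ for flat Mandelstam variables throughout.

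\section{Super gluon amplitudes}
We begin with SYM on AdS$_5\times$S$^3$, with gravity decoupled. Let $\mathtt d_{1234}={\rm tr}_{\rm adj}(T^{I_1}T^{I_2}T^{I_3}T^{I_4})$ be the color factor of a box. The one-loop amplitudes can be written as
\begin{equation}\label{gluon}
\widetilde{\mathcal M}^{\mathcal N=2}_{k_1k_2k_3k_4}\simeq\mathtt d_{1234}\,{\rm N}_s\circ[\mathcal I_1]+(1243)+(1324)\;,
\end{equation}
where the other two terms follow by relabelling the particles. The symbol $\simeq$ means equality up to a rational function with no poles at or above the thresholds.

Since $\mathcal I_1$ contains the factor $\mathsf s^{-2}$, the kinematic numerator of the box is $\mathtt n={\rm N}_s/\mathsf s^2$. There are no triangles in (\ref{gluon}), so the kinematic Jacobi relations require $\mathtt n$ to be the same in every channel. To state this precisely, introduce
\begin{equation}
Q(\chi)=(1-\chi)B+\chi C-\chi(1-\chi)A\;.
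\end{equation}
We will see that $Q^{-\nu}$ is the position-space image of $D$-dimensional scattering at the fixed angle $\chi=-\mathsf t/\mathsf s$. The one-loop {\it color-kinematic duality} is the identity
\begin{equation}\label{CK}
\Delta_s\,Q^{-\nu}=\chi^{-2r}\,\Delta_t\,Q^{-\nu}=(1-\chi)^{-2r}\,\Delta_u\,Q^{-\nu}\;.
\end{equation}
For $r=1$ it says ${\rm N}_s/\mathsf s^2={\rm N}_t/\mathsf t^2={\rm N}_u/\mathsf u^2$. It holds to all orders in $t_{ij}$, and hence for all Kaluza-Klein modes. We prove it below for $r=1$ and $r=2$.

\section{Super graviton amplitudes}
We now replace the color factor in (\ref{gluon}) by the mirror numerator $\bar{\mathtt n}=\bar{\rm N}_s/\mathsf s^2$. As at tree level, we also pass to $SO(6)$ polarizations and to the $\mathcal N=4$ Mellin variables. The box becomes ten-dimensional, as it does in flat space. The result is the one-loop amplitude of IIB supergravity on AdS$_5\times$S$^5$, for all $k_i\geq2$:
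\begin{equation}\label{grav}
\widetilde{\mathcal M}^{\mathcal N=4}_{k_1k_2k_3k_4}\simeq\bar{\rm N}_s{\rm N}_s\circ[\mathcal I_2]+(1243)+(1324)\;.
\end{equation}
This is our main result. By (\ref{CK}) with $r=2$, the product $\bar{\mathtt n}\mathtt n$ is again independent of the channel. The formula involves no infinite sums and no unmixing of double-trace operators.

As a check, take $k_i=2$ and strip off $(x_{13}^2x_{24}^2)^{-\nu}$. Then $\Delta_s=\mathcal D^rV^r\mathcal D^rU^{2r}$, where $\mathcal D=(z-\bar z)^{-1}\partial_z\partial_{\bar z}(z-\bar z)$ is the operator of \cite{DGaS}. Also $Q=(1-z+\chi z)(1-\bar z+\chi\bar z)$. Direct differentiation gives
\begin{equation}\label{low}
\Delta_sQ^{-\nu}=r!\,(2r+1)!\;\mathcal D^r(UV)^rQ^{-2r-2}\;,\qquad r=1,2\;.
\end{equation}
Crossing exchanges $U$ and $V$, preserves $\mathcal D$, and sends $Q(\chi)$ to $\chi^2Q(1/\chi)$. So (\ref{low}) confirms (\ref{CK}) for the lowest modes. Inserting it into the cut integral derived below, the $\log^2U\log^2V$ coefficient is proportional to
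\begin{equation}
\nonumber\mathcal D^r(UV)^r\sum_{m,n\geq0}\frac{(m+n+2r+1)!\,(m+n)!}{(m!\,n!)^2}U^mV^n\;.
\end{equation}
The double residue at $s=4+2m$, $t=4+2n$ is the coefficient of $U^mV^n$ times $[m!\,n!/(m+n+r+1)!]^2$. With $S=m+n\geq r$ and $\Pi=mn$, it is proportional to
\begin{equation}
\begin{split}
r=1:&\quad\frac{(3S+4)\Pi+S(2S+3)}{(S)_3}\;,\\
r=2:&\quad\frac{3(5S^2+15S+4)\Pi^2+(S-1)(25S^2+91S+60)\Pi+4S(S-1)(3S^2+12S+10)}{(S-1)_5}\;.
\end{split}
\end{equation}
Both agree with the known residues \cite{Alday,ABZ}, in the form given in \cite{HWY}.

\section{Bi-adjoint scalar amplitudes}
Going in the other direction, we replace $\mathtt n$ by a second color factor and set $r=0$. This gives
\begin{equation}\label{scalar}
\mathtt d_{1234}\,\mathtt d'_{1234}\,[\mathcal I_0]+(1243)+(1324)\;,\qquad\mathcal I_0=\frac{\psi'(a)+\psi'(b)-(\psi(a)-\psi(b))^2}{2(c-1)}\;.
\end{equation}
The derivation in the next section also applies here, with $\Delta=1$. It shows that (\ref{scalar}) has the leading logarithms obtained by gluing two crossed-channel exchanges. These are the cuts of the box diagrams of bi-adjoint scalars on AdS$_5\times$S$^1$. As in flat space, that theory also has triangles and bubbles, which play no part in the double copy.

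\section{Matching the cuts}
\noindent{\bf Inputs.} Expand $B^{-\nu}=\sum_\ell a_\ell G_\ell$, where $G_\ell$ is the s-channel block of the spin-$\ell$ conserved current in $D$ dimensions. The $\log U$ coefficient of the t-channel pole terms in (\ref{trees}) is proportional to $\sum_\ell a_\ell G_\ell/(\ell+1)_{2r+2}$. Applying $\Delta_s$ to the long part of the disconnected correlator gives the $D$-dimensional free theory. Squaring the anomalous dimension matrix then yields \cite{CHT,ABZ,HWYZ,DGS}
\begin{equation}\label{LL}
H^{\text{1-loop}}\big|_{\log^2U}\propto\mathtt d_{1234}\,\Delta_s\sum_\ell\frac{a_\ell G_\ell}{[(\ell+1)_{2r+2}]^2}+(3\leftrightarrow4)\;.
\end{equation}
Here $\mathtt d=1$ for gravitons, and a Taylor expansion in $t_{ij}$ is understood. This is our first input.

The second is the usual analytic structure of a one-loop Mellin amplitude \cite{AABP}. It is meromorphic and polynomially bounded away from its poles. The poles lie at the exchanged twists in $s$, $t$ and $\tilde u$, and those at or above threshold are simple.

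\vspace{0.2cm}
\noindent{\bf Flat amplitudes as correlators.} For a function $F(\chi)$, define
\begin{equation}
\Psi[F]=\int_0^1d\chi\,[\chi(1-\chi)]^{\nu-1}F(\chi)\,Q^{-\nu}\;.
\end{equation}
Let $Z_i$ be the $D$-dimensional embedding vectors, with $X_{ij}=-2Z_i\cdot Z_j$. Then
\begin{equation}
\nonumber Q=-2Z_1\cdot\big[(1-\chi)X_{23}Z_4+\chi X_{24}Z_3-\chi(1-\chi)X_{34}Z_2\big]\;,
\end{equation}
and the vector in brackets is null. So $Q^{-\nu}$ solves the free wave equation at point 1, and by symmetry at every point. Its s-channel expansion therefore contains only the currents $G_\ell$, and is fixed by its value at $A=0$.

Expand $Q^{-\nu}$ in the Gegenbauer polynomials $C_\ell(\chi)\propto C^{(\nu-1/2)}_\ell(1-2\chi)$, normalized by $C_\ell(0)=1$. At $A=0$, Rodrigues' formula shows that the $\ell$-th coefficient is proportional to $C^{-\nu}(1-B/C)^\ell\,{}_2F_1(\nu+\ell,\nu+\ell;2\nu+2\ell;1-B/C)$. This is the light-cone limit of $G_\ell$. Setting $\chi=0$ fixes the normalization, so $Q^{-\nu}=\sum_\ell a_\ell G_\ell C_\ell(\chi)$. Hence
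\begin{equation}\label{pw}
\Psi[F]=\sum_\ell a_\ell F_\ell G_\ell\;,\qquad F_\ell=\frac{(-1)^\ell}{(\nu)_\ell}\int_0^1d\chi\,[\chi(1-\chi)]^{\nu-1+\ell}\,\partial_\chi^\ell F\;.
\end{equation}
The $F_\ell$ are the flat partial waves of the amplitude $\mathsf s^{-r-1}F(\chi)$, as in \cite{CHT}. Two free particles with spin $\ell$ form exactly the multiplet of the spin-$\ell$ current \cite{FF}. Therefore $\Psi[F]$ is, up to a constant, the Fourier transform of
\begin{equation}\label{FT}
\delta^D\big({\textstyle\sum}p_i\big)\prod_i\delta(p_i^2)\;\mathsf s^{-r-1}F(\chi)\;.
\end{equation}
This transform is taken over the physical region $0<\chi<1$, and converges for complex positions in the usual tube.

Now take the s-channel cut of the flat box,
\begin{equation}\label{Fbox}
F_\Box=\frac{{}_2F_1(1,1;\nu;1-\chi)}{r+1}=-\frac{(-\chi)^r\log\chi}{(1-\chi)^{r+1}}+\sum_{i=1}^r\frac{(-\chi)^{r-i}}{i\,(1-\chi)^{r-i+1}}\;.
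\end{equation}
Inserting it in (\ref{pw}) and using Gauss's sum gives
\begin{equation}
\nonumber(F_\Box)_\ell=\frac{\Gamma(\nu)^2\,\Gamma(2\nu-2)}{(r+1)\,[(\ell+1)_{2r+2}]^2}\;.
\end{equation}
The first term of (\ref{LL}) is thus proportional to $\mathtt d_{1234}\Delta_s\Psi[F_\Box]$. The relation of leading logarithms to flat cuts was studied in the flat-space limit in \cite{BFG}.

\vspace{0.2cm}
\noindent{\bf Residues.} At or above threshold the Gamma functions have double poles. A pole of the amplitude there is the same as a triple pole of the integrand, that is, a squared logarithm. The lift (\ref{lift}) and the operator $\Delta_s$ never raise the order of a pole, and they act directly on the coefficient of the squared logarithm. So we only need the triple poles of the integrand (\ref{gen}) with $M=\mathcal I_r$. This is the logic of the pre-amplitudes of \cite{AZ}.

The function $\mathcal I_r$ has simple poles at $a=-m$ and $b=-n$, for integers $m,n\geq0$. Its remaining poles are at $a=1,\ldots,2r$, of order at most two, and at $c=1,\ldots,r+1$, of order one. These give no squared logarithms. In particular there is none in the u-channel.

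Expanding $Q^{-\nu}$ in $A$ and taking a Mellin transform in $B$, we find
\begin{equation}
\begin{split}
\Psi[F]&=\frac1{\Gamma(\nu)}\sum_{m\geq0}\frac{A^m}{m!^2}\int\frac{db}{2\pi i}\,\Gamma(b)^2\Gamma(c)^2B^{-b}C^{-c}\,\mathcal R_m[F](b)\;,\\
\mathcal R_m[F](b)&=\frac{m!}{\Gamma(b)\Gamma(c)}\int_0^1d\chi\,\chi^{b-1}(1-\chi)^{c-1}F\;,\qquad b+c=\nu+m\;.
\end{split}
\end{equation}
For a monomial, $\mathcal R_m[\chi^q(1-\chi)^{q'}]=m!\,(b)_q(c)_{q'}/\Gamma(m+\nu+q+q')$. Logarithms follow by differentiating in $q$. Applied to (\ref{Fbox}), this gives
\begin{equation}
\nonumber\mathcal R_m[F_\Box](b)=(a)_{-r}\Big\{(b)_r(c)_{-r-1}\big[\psi(1-a+r)-\psi(b+r)\big]+\sum_{i=1}^r\tfrac{(-1)^i}i(b)_{r-i}(c)_{i-r-1}\Big\}\Big|_{a=-m}\;.
\end{equation}
Since $\psi(-m+\epsilon)=-\frac1\epsilon+\psi(m+1)+O(\epsilon)$, this is the residue of $\mathcal I_r$ at $a=-m$. The s-channel cut therefore matches.

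The t-channel cut is where the duality is needed. Exchanging particles 1 and 3 in (\ref{LL}), the required cut is $\Delta_t\Psi'[F_\Box]$. Here $\Psi'$ is built from $Q'(\chi)=Q(\chi)|_{A\leftrightarrow B}=\chi^2Q(1/\chi)$. By (\ref{CK}),
\begin{equation}
\Delta_t\,Q'^{-\nu}=\chi^{-2r}\Delta_s\,Q'^{-\nu}\;.
\end{equation}
We take the Mellin transform of this identity at fixed $\chi$, and then integrate against $[\chi(1-\chi)]^{\nu-1}F_\Box$, defining the Beta integrals by analytic continuation. It follows that the residue of $\mathcal I_r$ at $b=-n$ should be
\begin{equation}
\nonumber\mathcal R_n[\chi^{-2r}F_\Box](a)=\lim_{b\to-n}(b)_r\Big\{(a)_{-r}(c)_{-r-1}\big[\psi(1-b-r)-\psi(a-r)\big]+\sum_{i=1}^r\tfrac{(-1)^i}i(a)_{-r-i}(c)_{i-r-1}\Big\}\;.
\end{equation}
For $n\geq r$ this is read off from (\ref{I}) as before. For $n<r$ the limit equals $(a)_{-r}(c)_{-r-1}\partial_b(b)_r$, which is supplied by the term $\psi'(b)$ in $\Phi_r$.

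Summing the three boxes, (\ref{gluon}) and (\ref{grav}) reproduce all poles at or above threshold in every channel. The difference from the true amplitude has finitely many poles and is polynomially bounded, so it is rational. This establishes both formulas, given (\ref{CK}).

\section{Proof of the duality}
Let $r=1,2$ and $N=D+2$, and let $\mathfrak g=\mathfrak{so}(N)\supset\mathfrak h$ be the complexified conformal algebra in $D$ dimensions. Denote by $\mathcal A$ the algebra of operators through which $U(\mathfrak g)$ acts on two free massless particles. Since $Q^{-\nu}$ solves the wave equations, we may regard $\Delta$ as an element of $\mathcal A$. It is not invariant under $\mathfrak g$. We will show that it has only three irreducible components, and then check (\ref{CK}) on their highest weight vectors.

\vspace{0.2cm}
\noindent{\bf The adjoint Casimir.} Let $\mathcal C$ be the quadratic Casimir of $\mathfrak g$ acting on $\mathcal A$ by commutators. Its eigenvalue on a Young diagram $\lambda$ is $\sum_i\lambda_i(\lambda_i+N-2i)$. We first prove
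\begin{equation}\label{eig}
\mathcal C\,\Delta=4r(4r+D)\,\Delta\;.
\end{equation}

In embedding space the generators are $L=Z_1\wedge\partial_1+Z_2\wedge\partial_2$, and wave functions have the form $\delta(Z_1^2)\delta(Z_2^2)\Psi$. The scalar products of the four vectors $Z_1,Z_2,\partial_1,\partial_2$ generate the Howe dual algebra $\mathfrak{sp}(4)=\mathfrak{so}(5)$ \cite{Howe}. Its generators split as $J=J'+J''$, according to $N=6+(2r+2)$. The infinitesimal characters of $J'$ and $J''$ are $(\bar h+h,\bar h-h)$ and $(j+\bar j,j-\bar j)$.

The constraints on a wave function say that it is annihilated by $\mathfrak{so}(4)\subset\mathfrak{so}(5)$. It is then also annihilated by $J\wedge J$, each term of which contains an $\mathfrak{so}(4)$ generator commuting with the other factor. Let $\tau$ be the generators of the four-dimensional representation, with $\tau\cdot\tau=5$. The condition $J\wedge J=0$ becomes
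\begin{equation}\label{quad}
(J\cdot\tau+\tfrac32)^2=\kappa\;,\qquad\kappa=\tfrac12J\cdot J+\tfrac94\;.
\end{equation}

Take two copies $\tau_1,\tau_2$, and let $\langle\,\cdot\,\rangle$ be the expectation value in their singlet. Put $X_i=J'\cdot\tau_i$ and $Y_i=J''\cdot\tau_i$. The commuting matrices $X_1$ and $Y_2$ have eigenvalues $\xi-2$ and $\eta-2$, where
\begin{equation}
\nonumber\xi=w_1+w_2\;,\qquad\eta=w_3+w_4\;,\qquad w=(\pm h,\pm\bar h,\pm j,\pm\bar j)\;.
\end{equation}
Let $p(w)$ be the expectation value of their joint eigenprojector. It is an operator commuting with $\kappa$ and with the Casimirs of $\mathfrak h$. We may work on states where these eigenvalues are distinct and nonzero. Indeed, $\mathcal A$ consists of differential operators on a product of two light cones and has no zero divisors, so a discriminant factor can be cancelled from the final identity.

A generator of $\mathfrak g/\mathfrak h$ is the $\mathfrak{sp}(4)$ singlet made of one vector component from each of the two groups of directions. Each component is a tensor operator in the four-dimensional representation. Moving the generator through a function $f(w)$ of the Casimirs therefore shifts every $w_i$ by $\frac12$. Contracting with the second generator in $\mathcal C$ produces the factors $X_1+3$ and $Y_2+r+1$. Thus the $\mathfrak g/\mathfrak h$ part of the Casimir, with $f$ inserted between its two generators, equals $-4\sum_wp\,(\xi+1)(\eta+r-1)f(w+\frac12)$. Since $\mathfrak h$ commutes with $f$,
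\begin{equation}\label{walk}
\mathcal Cf=8\sum_wp(w)\,(\xi+1)(\eta+r-1)\big[f(w+\tfrac12)-f(w)\big]\;.
\end{equation}

The operators $p(w)$ obey
\begin{equation}\label{rel}
\sum_\eta p=\frac{(\xi+1)(2w_1+1)(2w_2+1)}{16\,\xi\,w_1w_2}\;,\qquad\sum_\eta p\,\big[(\xi-\eta+\tfrac32)^2-\kappa\big]=0\;,
\end{equation}
together with the same relations for $(w_1,w_2)\leftrightarrow(w_3,w_4)$. The first is the expression for the trace of an eigenprojector as a ratio of Weyl dimensions \cite{Gould}.

For the second, note that $K=\tau_1\cdot\tau_2$ equals $-5$ on the singlet and $1$ on the adjoint. Moreover $[Y_1+K,Y_2]=[X_2+K,X_1]=0$, while $X_1=-X_2$ and $Y_1=-Y_2$ on the singlet. For an eigenprojector $\pi$ of $X_1$, these facts give
\begin{equation}
\nonumber\langle\pi Y_1^2\rangle=\langle\pi(Y_2^2+6Y_2)\rangle\;,\qquad\langle\pi Y_1X_1\rangle=-\langle\pi(X_1+6)Y_2\rangle\;.
\end{equation}
Hence $\langle\pi(X_1+Y_1)^n\rangle=\langle\pi(X_1-Y_2)^n\rangle$ for $n=1,2$. The relation now follows from (\ref{quad}).

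With $\zeta=\xi+\eta$, the general solution of (\ref{rel}) is
\begin{equation}\label{sol}
64\,\xi\eta\,w_1w_2w_3w_4\;p=\mathcal P\equiv2\prod_{i=1}^4(w_i+\tfrac12)\,\big[(\zeta+\tfrac12)^2-\kappa\big]+c_1+c_2\,\zeta(\zeta+3)\;,
\end{equation}
where $c_1$ and $c_2$ are operators independent of the signs in $w$. To verify this, set $\varpi=2(j^2+\bar j^2)$ and use
\begin{equation}
\nonumber(2w_3+1)(2w_4+1)=2\eta^2+2\eta+1-\varpi\;,\qquad\sum_\eta\frac{\eta^n}{8\eta\,w_3w_4}=0,0,0,1,0,\varpi,0\quad(n=0,\ldots,6)\;.
\end{equation}
These sums show that the first term of $\mathcal P$ is a solution. The difference of two solutions can be written as a polynomial of degree at most three in each of $\xi$ and $\eta$. The first relation in (\ref{rel}) and its mirror lower the degree to two. The second says that the coefficient of $\eta$ is $2\xi+3$ times that of $\eta^2$, and its mirror says the same with $\xi\leftrightarrow\eta$. Only $1$ and $\zeta(\zeta+3)$ survive.

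Now put $v_0=(w_1^2-w_2^2)(w_3^2-w_4^2)^{r-1}$. Then $v_0(w+\frac12)/v_0(w)=(\xi+1)(\eta+r-1)/(\xi\eta)$, and (\ref{walk}) becomes
\begin{equation}
\mathcal C\Delta=\big(\Sigma[v_0\Delta]-\Sigma[v_0]\big)\Delta\;,\qquad\Sigma[v]=\frac18\sum_w\frac{\mathcal P(w)}{w_1w_2w_3w_4}\frac{v(w+\frac12)}{v(w)}\;.
\end{equation}
Both $v_0$ and $v_0\Delta$ are products of Vandermonde determinants in the $w_i^2$. Their sizes $n_\alpha$ are $(2,1,1)$ and $(3,1)$ for $r=1$, and $(2,2)$ and $(4)$ for $r=2$.

The terms with $c_1$ and $c_2$ drop out of $\Sigma[v]$. After multiplication by $h\bar hj\bar j\,v$, each gives a polynomial of degree at most $\deg v+2$. This polynomial is odd in every variable and antisymmetric within each Vandermonde factor. It is therefore divisible by $h\bar hj\bar j\,v$, and must vanish.

In the remaining term we recognize $w_1w_2w_3w_4\,v$ as the Weyl dimension polynomial of $\prod_\alpha SO(2n_\alpha+1)$. The sum is an average over the tensor product with the 16-dimensional spinor. The first two traces of the quadratic Casimir on this product show that $\zeta$ has mean $\frac12\sum n_\alpha^2$ and variance $\sum w_i^2-\frac1{12}\sum n_\alpha(4n_\alpha^2-1)$. Thus
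\begin{equation}
\Sigma[v]=\Big(1+\sum n_\alpha^2\Big)^2-\frac13\sum n_\alpha(4n_\alpha^2-1)+4\Big(\sum w_i^2-\kappa\Big)\;.
\end{equation}
The eigenvalue is $85-37=48$ for $r=1$ and $205-61=144$ for $r=2$. This proves (\ref{eig}).

\vspace{0.2cm}
\noindent{\bf Three components.} Because $L\wedge L\wedge L=0$, the elements of $\mathcal A$ of degree at most $4r$ form a quotient of the sum of the $GL(N)$ representations $\Lambda=(n,n,n',n')$ with $n+n'\leq4r$ \cite{ADF}. By Littlewood's rule \cite{HTW}, an $O(N)$ diagram $\lambda$ occurs in $\Lambda$ with multiplicity $\sum_\delta c^\Lambda_{\lambda\delta}$, where $\delta$ runs over diagrams with even rows. So $\lambda$ has at most four rows, and $\lambda_1+\lambda_3\leq4r$. It contains an $\mathfrak h$-invariant vector only if its rows are all even or, for $r=1$, all four are odd \cite{Helgason}. Among these diagrams, the eigenvalue (\ref{eig}) is attained only by
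\begin{equation}\label{three}
(4r)\;,\qquad(3r,r,r,r)\;,\qquad(2r,2r,2r)\;,
\end{equation}
and by $(6,4)$ when $r=2$.

The diagram $(6,4)$ does not occur in $\Delta$. Its invariant vector is built from five copies of the difference of the metrics on the two $\mathbb C^6$ factors. It is therefore odd under their exchange, whereas $\Delta$ is even.

Each diagram in (\ref{three}) has $\lambda_1+\lambda_3=4r$. This fixes $\Lambda$, and $\Lambda/\lambda$ is a single row, so each occurs at most once. Their highest weight vectors are easily exhibited. Let $P=p_1+p_2$, let $M$ be the Lorentz generator of the pair, and put $W=P\wedge M$. Choose mutually orthogonal null vectors $e,e',e''$. Write $W_0$ for the contraction of $W$ with all three, and $W^\mu$ for its contraction with $e,e'$. Then $P^2$, $W_0$ and $W^\mu W_\mu$ are highest weight vectors, of weights $(2)$, $(1,1,1,1)$ and $(2,2,2)$. Consequently $\Delta$ lies in the adjoint $\mathfrak g$-module generated by
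\begin{equation}\label{hw}
(P^2)^{2r}\;,\qquad(P^2W_0)^r\;,\qquad(W^\mu W_\mu)^r\;.
\end{equation}
The calculation below shows in particular that all three are nonzero.

\vspace{0.2cm}
\noindent{\bf Crossing.} For smooth $F$ supported inside $(0,1)$, consider the relation
\begin{equation}\label{cross}
O_{12}\,\Psi[F]=O_{23}\,\Psi[\chi^{-2r}F]\;,\qquad O\in\mathcal A\;.
\end{equation}
Both correlators are $\mathfrak g$-invariant, so the set of $O$ obeying (\ref{cross}) is closed under commutators with $\mathfrak g$. It suffices to check (\ref{hw}). We do so in momentum space, using (\ref{FT}) with $\mathsf s=p_1\cdot p_2$, $\mathsf t=p_2\cdot p_3$ and $\mathsf u=-\mathsf s-\mathsf t$. The two amplitudes are $g/\mathsf s^{2r}$ and $g/\mathsf t^{2r}$, where $g=\mathsf s^{r-1}F$ is homogeneous of degree $r-1$.

The operator $W$ commutes with the delta functions, and acts on momenta by
\begin{equation}
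\nonumber W^{\mu_1\mu_2\mu_3}p_1^\sigma=-W^{\mu_1\mu_2\mu_3}p_2^\sigma=-(p_1\wedge p_2)^{\mu_1\mu_2}\delta^{\mu_3\sigma}+\text{cyclic}\;.
\end{equation}
It follows that $W\mathsf s=0$ and $W\mathsf t=\Omega\equiv p_1\wedge p_2\wedge p_3$. With the same contractions as for $W$, we also have $W_0\Omega_0=0$.

Let $[ij]$ be the contraction of $p_i\wedge p_j$ with $e,e'$. Then $\Omega^\mu=[12]p_3^\mu+[23]p_1^\mu+[31]p_2^\mu$, and
\begin{equation}
\nonumber q\equiv\tfrac12\Omega^\mu\Omega_\mu=[23][31]\,\mathsf s+[12][31]\,\mathsf t+[12][23]\,\mathsf u\;,\qquad W_\mu\Omega^\mu=(D-4)\,\partial_{\mathsf t}q\;.
\end{equation}
Acting on a bracket, $W^\mu$ produces only $e^\mu$ and $e'^\mu$, which vanish when contracted with $W_\mu$, $\Omega_\mu$ or each other. So $W^\mu W_\mu$ treats the brackets as constants, and
\begin{equation}
\nonumber W^\mu W_\mu=2\big[q\,\partial_{\mathsf t}^2+(r+1)(\partial_{\mathsf t}q)\,\partial_{\mathsf t}\big]\;,\qquad(W^\mu W_\mu)^r=2^r\,\partial_{\mathsf t}^{2r}\,q^r\;.
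\end{equation}
The second equation is checked by acting on powers of $q$. Up to powers of 2, the operators (\ref{hw}) therefore map $g/\mathsf s^{2r}$ to
\begin{equation}\label{out}
g\;,\qquad\Omega_0^r\,\mathsf s^{-r}\partial_{\mathsf t}^rg\;,\qquad\mathsf s^{-2r}\partial_{\mathsf t}^{2r}(q^rg)\;.
\end{equation}
For the pair $23$ acting on $g/\mathsf t^{2r}$, we get the same expressions with $\mathsf s\leftrightarrow\mathsf t$ in the operators, $\Omega\to-\Omega$, and $q$ unchanged.

Finally, any homogeneous function $f(\mathsf s,\mathsf t)$ of degree $n-1$ obeys Bol's identity \cite{Bol}
\begin{equation}
\mathsf s^{-n}\partial_{\mathsf t}^nf=(-1)^n\,\mathsf t^{-n}\partial_{\mathsf s}^nf\;,
\end{equation}
as one sees on monomials. The degrees of $g$ and $q^rg$ are exactly $r-1$ and $2r-1$. Hence all three expressions in (\ref{out}) agree between the two channels, and (\ref{cross}) holds for $O=\Delta$.

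Since $F$ is arbitrary, the first equality in (\ref{CK}) holds pointwise in $\chi$. It is an identity of rational functions, so it holds everywhere. The second follows by exchanging particles 3 and 4. This completes the proof.

\section{Discussions}
We have shown that the AdS$_5$ double copy extends to one loop for all Kaluza-Klein modes, with Casimir operators as kinematic numerators. It gives the whole non-rational part of every one-loop super graviton four-point amplitude, in terms of the polygamma functions anticipated in \cite{HWY}.

The rational terms remain open. They include the ultraviolet counterterms and finitely many poles below threshold, such as those of the window region. They also remove the spurious poles of (\ref{I}). For given weights the physical poles can be found as in \cite{ADHP}, and they are known for the next-to-next-to-extremal family \cite{HWY}. It would be interesting to find them in general and to see whether they too obey a double copy. This would be needed to settle the conjecture of \cite{HWY} on the form of the complete correlators.

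Identity (\ref{CK}) makes no reference to the box, and applies to any flat amplitude of the same mass dimension. Analogues with more powers of the numerator might organize higher loops. One could also look for a similar structure in other dimensions, where one-loop reduced amplitudes were recently studied \cite{CMV}.

\end{document}
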